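\documentclass[a4paper,12pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{rubel}{Rubel's Problem}
\newtheorem*{openproblem}{Open Problem}

\newcommand{\R}{\mathbf R}
\newcommand{\N}{\mathbf N}
\newcommand{\Sm}{\mathrm C^\infty}
\newcommand{\dd}{\,\mathrm d}
\renewcommand{\theenumi}{\alph{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\title{The extended analog computer\\generates every analytic function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rubel proposed his Extended Analog Computer in 1993 and left open whether it generates every real-analytic function. We prove that it does. In fact one fixed circuit, with two adjustable real constants, can be made to converge with all derivatives to any given smooth function. The constants can be chosen so that small errors in the settings and gains of the circuit cause only small errors in its output, uniformly in time. The tolerance, however, cannot be prescribed in advance: no countable list of tolerances serves all analytic functions.
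\end{abstract}

\section{Introduction}

A basic question about a model of analog computation is which functions it cannot produce. For Shannon's \emph{General Purpose Analog Computer}~\cite{shannon} the answer is classical. Its outputs satisfy algebraic differential equations~\cite{pourel,lr}, so the gamma function is out of reach by H\"older's theorem~\cite{hoelder}.

Rubel~\cite{eac} introduced the \emph{Extended Analog Computer} (EAC) to remove such limitations. It works on real-analytic functions of several variables. Besides performing algebraic operations, it solves boundary value problems and takes a restricted kind of limit. Rubel showed that it generates the gamma and zeta functions. The model later guided the design of actual hardware~\cite{mills}. But he did not find a function that it fails to generate.

\begin{rubel}
Does the EAC generate every real-analytic function?
\end{rubel}

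The model has two safeguards against such universality. First, it cannot take the limit of an arbitrary sequence of functions. It can only take boundary values of one function that it has already generated, and the derivatives must converge as well. Second, a machine should be \emph{extremely well posed}: slight errors in setting it up should have only a slight effect on its output.

The first safeguard rules out a direct use of universal differential equations~\cite{rubel81,bosh,bp}, whose solutions approximate a given function but require a new setting for each accuracy. The second seems to rule out the usual way of storing infinitely much information in the digits of a real constant. Mycka~\cite{mycka} and Piekarz~\cite{piekarz} compared the EAC with digital computation, showing in particular that it generates the partial recursive functions on the integers. The closest result to ours is that of Bournez, Campagnolo, Gra\c ca and Hainry~\cite{bcgh}. They obtain each computable function on a compact interval as the uniform limit of a solution of a polynomial system depending on that function. Their theorem does not address the convergence of derivatives or errors in the constants.

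We answer Rubel's question affirmatively, and show that neither safeguard prevents universality.

\begin{theorem}\label{th:eac}
Every real-analytic function on an open subset of\/ $\R^d$ is generated by an EAC whose wiring depends only on $d$.
\end{theorem}

\begin{theorem}\label{th:circuit}
For each $d\ge1$ there is a circuit with two adjustable real constants such that, for every smooth $f\colon\R^d\to\R$, some choice of these constants makes the output converge stably to $f$.
\end{theorem}

Circuits and stable convergence are defined in Section~\ref{ss:circuits}. Rubel's requirement of well-posedness is informal, and Definition~\ref{def:stable} is our reading of it.

Theorem~\ref{th:circuit} may look impossible, since a continuous image of $\R^2$ cannot fill an infinite-dimensional Fr\'echet space. The point is that stability is needed only at the settings actually used, and these need not form a countable union of compact sets. Our circuit records how much it has written so far and damps its further activity accordingly. An error in a constant eventually turns the stored digits into nonsense, but by then the nonsense can do little harm.

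Section~\ref{s:waves} prepares a fact about exponential sums. Section~\ref{s:main} constructs the circuit and proves the two theorems. Section~\ref{s:other} relates them to other models and shows that a more uniform kind of stability is impossible.

\paragraph{Smooth functions}
We fix $d\ge1$ and write $|u|$ for the maximum norm of $u\in\R^d$. The space $\Sm=\Sm(\R^d)$ of real smooth functions carries the topology of the seminorms
\[
 \|f\|_k=\max\bigl\{\,|\partial^\alpha f(x)| \bigm| \alpha_1+\dots+\alpha_d\le k,\ |x|\le k\,\bigr\},\qquad k\in\N=\{0,1,\dots\}.
\]
It is complete, and its continuous linear functionals are the real distributions of compact support. For a function $y$ of $(t,x)\in\R\times\R^d$, we write $y(t)$ for the function $x\mapsto y(t,x)$.

\section{Sums of waves}\label{s:waves}

By a \emph{wave} we mean a function
\[
 E_{u,v,\theta}(x)=e^{u\cdot x}\sin(v\cdot x+\theta),\qquad u,v\in\R^d,\ \theta\in\R .
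\]
It is the imaginary part of $e^{\mathrm i\theta}e^{(u+\mathrm iv)\cdot x}$. If $\rho\ge0$, $|u|\le2\rho$ and $|v|\le4e^{2\rho}$, then each component of $u+\mathrm iv$ has modulus at most $5e^{2\rho}$, and hence
\begin{equation}\label{eq:wave}
 \|E_{u,v,\theta}\|_k\le5^k e^{2k(d+1)\rho}.
\end{equation}

\begin{definition}
For $l\in\N$, let $A_l$ be the set of functions
\[
 e^{-l(1+\rho)}E_{u,v,\theta},\qquad \rho\ge0,\quad |u|\le\rho,\quad |v|\le e^\rho-1,\quad |\theta|\le\pi,
\]
and let $C_l$ be its closed convex hull in $\Sm$.
\end{definition}

By \eqref{eq:wave}, the sets $C_l$ become small in each fixed seminorm as $l\to\infty$. Nevertheless each of them is large in the following sense. The lemma and its proof by duality are a form of Ehrenpreis's representation of smooth functions by exponentials~\cite{ehrenpreis}.

\begin{lemma}\label{lem:nbhd}
Each $C_l$ is a neighborhood of $0$ in $\Sm$.
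\end{lemma}

\begin{proof}
Let $L$ be a real distribution of compact support with $L(g)\le1$ for all $g\in A_l$. Extend it linearly to complex functions. Given $u,v\in\R^d$, take $\rho=|u|+\log(1+|v|)$ and maximize over $\theta$ to obtain
\begin{equation}\label{eq:pw}
 \bigl|L(e^{(u+\mathrm iv)\cdot x})\bigr|\le e^l(1+|v|)^l e^{l|u|}.
\end{equation}
By the Paley--Wiener--Schwartz Theorem~\ref{th:pws}, the support of $L$ lies in $[-l,l]^d$.

Fix a smooth $\chi$ that equals $1$ near this cube and is supported in $[-l-1,l+1]^d$. For $g\in\Sm$, Fourier inversion gives
\[
 L(g)=L(\chi g)=(2\pi)^{-d}\int_{\R^d}L(e^{\mathrm iv\cdot x})\,\widehat{\chi g}(v)\dd v .
\]
Integration by parts bounds $|\widehat{\chi g}(v)|$ by a constant times $\|g\|_{l+d+1}(1+|v|)^{-l-d-1}$. With \eqref{eq:pw} this yields $|L(g)|\le K\|g\|_{l+d+1}$, where $K$ depends only on $l$ and $d$.

Since $A_l=-A_l$, we have $0\in C_l$. If $g\notin C_l$, the Hahn--Banach theorem therefore gives an $L$ as above with $L(g)>1$. So $C_l$ contains every $g$ with $\|g\|_{l+d+1}\le1/K$.
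\end{proof}

\section{A universal circuit}\label{s:main}

After the definitions in Section~\ref{ss:circuits}, we build the circuit in two parts. The \emph{accumulator} of Section~\ref{ss:acc} adds up waves and is responsible for stability. The \emph{controller} of Section~\ref{ss:con} reads instructions from a real constant. Sections~\ref{ss:setting} and~\ref{ss:eac} prove Theorems~\ref{th:circuit} and~\ref{th:eac}.

\subsection{Circuits and their perturbations}\label{ss:circuits}

\begin{definition}
A \emph{circuit} is a finite acyclic network with inputs $t,x_1,\dots,x_d$ and one output. Its gates are real constants, addition, multiplication, $\exp$, $\sin$, and the \emph{integrator}, which turns a signal $g(t,x)$ into $\int_0^tg(\tau,x)\dd\tau$.
\end{definition}

Every signal in a circuit is an analytic function on all of $\R\times\R^d$.

\begin{definition}\label{def:stable}
A \emph{$\delta$-perturbation} of a circuit is obtained by
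\begin{enumerate}
\item changing each constant by at most $\delta$,
\item multiplying the signal on each wire by a constant in $[1-\delta,1+\delta]$, and
\item adding a constant in $[-\delta,\delta]$ to the argument of each sine gate and to the output of each integrator.
\end{enumerate}
The output $y$ of a circuit \emph{converges stably} to $f\in\Sm$ if $y(t)\to f$ in $\Sm$ as $t\to\infty$, and for all $k\in\N$ and $\varepsilon>0$ there is $\delta>0$ with the following property. The output $\tilde y(t)$ of every $\delta$-perturbation is Cauchy in $\|\cdot\|_k$ as $t\to\infty$, and
\[
 \|\tilde y(t)-y(t)\|_k<\varepsilon\qquad\text{for all }t\ge0 .
\]
\end{definition}

All constants may be perturbed here, including $1$ and $\pi$. The definition also covers errors in the coefficients and initial values of the equations $g'=g$ and $g''=-g$ that generate $\exp$ and $\sin$. It does not allow a permanent bias to be added to the input of an integrator, which would make any convergent improper integral diverge, including Euler's integral for the gamma function.

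\subsection{The accumulator}\label{ss:acc}

Let $J=2d+4$. The accumulator receives $J$ \emph{control signals} $q_0,\dots,q_{J-1}$, which are functions of $t$ alone. From them it forms
\begin{equation}\label{eq:signals}
\begin{gathered}
 s=q_0^2,\qquad \rho=q_1^2,\qquad a=\sin q_2,\qquad \theta=q_3,\\
 u_j=\rho\sin q_{3+j},\qquad v_j=(e^\rho-1)\sin q_{3+d+j}\qquad(j=1,\dots,d),
\end{gathered}
\end{equation}
where a square is made by feeding one signal to both inputs of a multiplier. It then computes
\begin{equation}\label{eq:acc}
 S(t)=\int_0^ts\dd\tau,\qquad
 y(t,x)=\int_0^t s\,a\,\exp\bigl(u\cdot x-(1+\rho)S\bigr)\sin(v\cdot x+\theta)\dd\tau .
\end{equation}
Thus $S$ is nondecreasing, and the larger it is, the more strongly new waves are damped. We state this with some room in the constants, so that it also applies to perturbed circuits.

\begin{lemma}\label{lem:tail}
Let $s,\rho,h,\theta,u,v$ be continuous functions of $t\ge0$ with
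\[
 s\ge0,\qquad \rho\ge0,\qquad |u|\le2\rho,\qquad |v|\le4e^{2\rho}.
\]
Suppose that $S'=s$, that $\partial_ty=hE_{u,v,\theta}$, and that $|h|\le2se^{-(1+\rho)S/2}$ whenever $S\ge0$. If $S(T)\ge4k(d+1)$, then
\[
 \int_T^\infty\|\partial_ty\|_k\dd t\le4\cdot5^ke^{-S(T)/2}.
\]
\end{lemma}

\begin{proof}
For $t\ge T$ we have $\rho S/2\ge2k(d+1)\rho$. So \eqref{eq:wave} gives $\|\partial_ty\|_k\le2\cdot5^kS'e^{-S/2}$. Integrate.
\end{proof}

\begin{lemma}\label{lem:stable}
Let the control signals be produced by a circuit whose only input is $t$. If $S(t)\to\infty$, then $y$ converges stably to some function in $\Sm$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:tail} applies to \eqref{eq:acc} and shows that $y(t)$ converges in $\Sm$.

The lemma also applies to every $\delta$-perturbation, once $\delta$ is below a bound depending only on the wiring. Indeed, whatever the perturbed control signals are, the two squares stay nonnegative and the sine gates have outputs in $[-1,1]$. Let $\tilde S$ be the perturbed output of the first integrator, $\tilde s$ its derivative, and $\tilde\rho$ the output of the second squaring gate. Then $\tilde s\ge0$ and $\tilde\rho\ge0$. Collecting the gains, we find
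\[
 \partial_t\tilde y=\gamma_0\,\tilde s\,\tilde a\,
 e^{-(\gamma_1+\gamma_2\tilde\rho)\tilde S}E_{\tilde u,\tilde v,\tilde\theta},
\]
where $\gamma_0,\gamma_1,\gamma_2\in[1/2,2]$ are constants, $|\tilde a|\le1$, $|\tilde u|\le2\tilde\rho$ and $|\tilde v|\le4e^{2\tilde\rho}$.

Given $k$ and $\varepsilon$, take $N\ge4k(d+1)$ with $4\cdot5^ke^{-N/2}<\varepsilon/3$, and then $T$ with $S(T)>N$. On the compact set $[0,T]\times[-k,k]^d$, all signals and their $x$-derivatives depend continuously on the finitely many parameters of a perturbation. For small $\delta$ we thus have $\tilde S(T)>N$, and $\|\tilde y(t)-y(t)\|_k<\varepsilon/3$ for $0\le t\le T$. After time $T$, each of $y$ and $\tilde y$ has total variation less than $\varepsilon/3$ in $\|\cdot\|_k$, by Lemma~\ref{lem:tail}.
\end{proof}

The proof used nothing about the control signals after time $T$ except their continuity. The conclusion therefore survives even if the controller breaks down completely from then on.

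\subsection{The controller}\label{ss:con}

The controller has one adjustable constant $c$. It forms
\begin{equation}\label{eq:pw2}
 p_j(t)=c\exp\bigl((Jt+j)^2\bigr)\quad(0\le j<J),\qquad
 w(t)=2\exp\bigl(t^3-e^{4t^3}\sin^2\pi t\bigr),
\end{equation}
and sends to the accumulator the signals
\begin{equation}\label{eq:con}
 q_0=w\sin p_0,\qquad q_1=t\sin p_1,\qquad q_3=\pi\sin p_3,\qquad q_j=p_j\quad(j\ne0,1,3).
\end{equation}
We call $\sin(ce^{i^2})$ the $i$th \emph{digit} of $c$. The function $w$ has a narrow spike at each large integer $n$, during which the accumulator sees the digits $Jn,\dots,Jn+J-1$. Storing data in a lacunary sequence of phases and reading them by spikes are familiar devices from the construction of universal differential equations~\cite{bosh,bp}.

The digits can be prescribed almost freely.

\begin{lemma}\label{lem:digits}
Let $c\in\R$, let $i_0\ge1$, and let $\xi_i\in[-1,1]$ for $i\ge i_0$. Then there is $c'$ with
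\[
 |c'-c|\le4\pi e^{-i_0^2},\qquad |\sin(c'e^{i^2})-\xi_i|\le5e^{-2i}\quad(i\ge i_0).
\]
\end{lemma}

\begin{proof}
Start from $c$. For $i=i_0,i_0+1,\dots$ in turn, increase the current number by at most $2\pi e^{-i^2}$ so that its $i$th digit becomes $\xi_i$. Let $c'$ be the limit. The steps from the $i$th on add up to at most $4\pi e^{-i^2}$. Hence those after the $i$th change the $i$th digit by at most $4\pi e^{i^2-(i+1)^2}\le5e^{-2i}$.
\end{proof}

From now on $|c|\le1$. We divide time into the \emph{windows} $W_n=[n-\frac12,n+\frac12]$, and call the interval $V_n=[n-e^{-n^3},n+e^{-n^3}]$ the \emph{core} of $W_n$.

\begin{lemma}\label{lem:window}
Fix $k\in\N$ and $B>0$. The following hold as $n\to\infty$, uniformly in $c$.
\begin{enumerate}
\item\label{w:mass} $\int_{V_n}w^2\dd t\to\gamma$, where $\gamma=4/\sqrt{2\pi}>1$.
\item\label{w:hold} $|\sin p_j(t)-\sin p_j(n)|=O(e^{-n})$ for $t\in V_n$ and $0\le j<J$.
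\item\label{w:off} $\int_{W_n\setminus V_n}\bigl(s+\|\partial_ty\|_k\bigr)\dd t=O(e^{-n})$.
\item\label{w:quiet} If\/ $|\sin p_0(n)|$ and $|\sin p_1(n)|$ are at most $Be^{-n}$, then
\[
 \int_{W_n}\bigl(s+\|\partial_ty\|_k\bigr)\dd t=O(e^{-n}).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
With $M(t)=e^{2t^3}$ we have $w^2=4M\exp(-2M^2\sin^2\pi t)$. On $V_n$, the ratios $M(t)/M(n)$ and $\sin^2\pi t/(\pi(t-n))^2$ tend uniformly to $1$. Substitute $z=M(n)(t-n)$, which ranges over $[-e^{n^3},e^{n^3}]$. By dominated convergence the integral in (\ref{w:mass}) tends to $\int_\R4e^{-2\pi^2z^2}\dd z=\gamma$.

Statement (\ref{w:hold}) holds because $|p_j'|\le e^{O(n^2)}$ on $W_n$, while $V_n$ has length $2e^{-n^3}$.

Since $S\ge0$, the estimate \eqref{eq:wave} gives
\begin{equation}\label{eq:crude}
 \|\partial_ty\|_k\le5^ks\,e^{2k(d+1)\rho}.
\end{equation}
On $W_n\setminus V_n$ we have $M|\sin\pi t|\ge2\exp(2(n-\frac12)^3-n^3)$. So there $s\le w^2\le\exp(-e^n)$ for large $n$, whereas $\rho\le(n+1)^2$. This proves (\ref{w:off}).

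Under the assumption of (\ref{w:quiet}), statement (\ref{w:hold}) shows that $\sin p_0$ and $\sin p_1$ are $O(e^{-n})$ on $V_n$. Hence $\rho$ is bounded there, and $\int_{V_n}s\dd t=O(e^{-2n})$ by (\ref{w:mass}). Now use \eqref{eq:crude} and (\ref{w:off}).
\end{proof}

Call $c\in(-1,1)$ \emph{quiet} if its $i$th digit is $O(e^{-i})$ as $i\to\infty$. For quiet $c$, Lemma~\ref{lem:window}~(\ref{w:quiet}) shows that $S(t)$ and $y(t)$ have limits $S_\infty(c)\in\R$ and $y_\infty(c)\in\Sm$. For example, $0$ is quiet, with $S_\infty(0)=0$ and $y_\infty(0)=0$. Let $\mathcal R$ be the closure in $\R\times\R\times\Sm$ of the set
\[
 \bigl\{\,(c,S_\infty(c),y_\infty(c))\bigm|c\text{ is quiet}\,\bigr\}.
\]
The next lemma says that an arbitrarily small change of the constant can add any element of $C_l$ to the output, at the price of increasing $S_\infty$ by one.

\begin{lemma}\label{lem:insert}
If $(c,\sigma,Y)\in\mathcal R$, $\sigma+1<l$ and $g\in C_l$, then $(c,\sigma+1,Y+g)\in\mathcal R$.
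\end{lemma}

\begin{proof}
It suffices to prove the following for $0<m\le1$:
\begin{equation}\label{eq:step}
 (c,\sigma,Y)\in\mathcal R,\quad \sigma+m<l,\quad g\in A_l
 \quad\Longrightarrow\quad(c,\sigma+m,Y+mg)\in\mathcal R .
\end{equation}
Indeed, repeated use of \eqref{eq:step} gives the lemma for convex combinations of elements of $A_l$, and $\mathcal R$ is closed. Since the inequality in \eqref{eq:step} is strict, we may also assume that $c$ is quiet, $\sigma=S_\infty(c)$ and $Y=y_\infty(c)$.

Write $g=e^{-l(1+\rho^*)}E_{u^*,v^*,\theta^*}$, where $u^*=\rho^*\alpha$ and $v^*=(e^{\rho^*}-1)\beta$ with $\alpha,\beta\in[-1,1]^d$, and $|\theta^*|\le\pi$. Put
\[
 I=\int_\sigma^{\sigma+m}e^{-(1+\rho^*)r}\dd r,\qquad a^*=me^{-l(1+\rho^*)}/I .
\]
Then $0<a^*\le1$, because $\sigma+m<l$. For large $n$, apply Lemma~\ref{lem:digits} to $c$ with $i_0=Jn$, prescribing the $J$ values
\[
 \sqrt{m/\gamma},\quad \sqrt{\rho^*}/n,\quad a^*,\quad \theta^*/\pi,\quad \alpha_1,\dots,\alpha_d,\quad \beta_1,\dots,\beta_d
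\]
followed by zeros. We obtain quiet numbers $c_n\to c$. Let $S_n$ and $y_n$ be the signals \eqref{eq:acc} for the constant $c_n$.

For $i<Jn$, the $i$th digits of $c_n$ and $c$ differ by at most $4\pi e^{i^2-(i+1)^2}\le5e^{-2i}$. For $i\ge J(n+1)$, the $i$th digit of $c_n$ is at most $5e^{-2i}$ in absolute value. So every window other than $W_n$ satisfies the assumption of Lemma~\ref{lem:window}~(\ref{w:quiet}) for $c_n$, with a constant $B$ independent of $n$.

Thus, in each fixed seminorm, the windows after a large time $T$ other than $W_n$ contribute $O(e^{-T})$ in total, uniformly in $n$. On $[0,T]$ the signals depend continuously on the constant. Letting first $n$ and then $T$ tend to infinity, we see that
\[
 \bigl(S_n(n-\tfrac12),\,y_n(n-\tfrac12)\bigr)\to(\sigma,Y).
\]
The contribution of the windows after $W_n$ tends to $0$. So does that of $W_n\setminus V_n$, by Lemma~\ref{lem:window}~(\ref{w:off}).

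It remains to look at the core $V_n$. By Lemma~\ref{lem:window}~(\ref{w:mass}) and (\ref{w:hold}), the increment of $S_n$ over $V_n$ tends to $m$, and the signals $\rho,a,\theta,u,v$ tend uniformly on $V_n$ to $\rho^*,a^*,\theta^*,u^*,v^*$. Hence the increment of $y_n$ over $V_n$ is
\[
 a^*E_{u^*,v^*,\theta^*}\int_{V_n}S_n'\,e^{-(1+\rho^*)S_n}\dd t+o(1)
\]
in $\Sm$. This tends to $a^*IE_{u^*,v^*,\theta^*}=mg$, which proves \eqref{eq:step}.
\end{proof}

\subsection{A setting for every smooth function}\label{ss:setting}

\begin{proof}[Proof of Theorem~\ref{th:circuit}]
The circuit consists of the controller, the accumulator, and a final multiplication by a constant $b$. By Lemma~\ref{lem:nbhd} we can choose $b>0$ with $f/b\in C_2$. Multiplying by $b$ preserves stable convergence, so we may assume that $f\in C_2$ and $b=1$.

We construct quiet numbers $c_l$ and compact intervals $I_0\supseteq I_1\supseteq\cdots$, with $c_l$ in the interior of $I_l$, such that
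\begin{equation}\label{eq:inv}
 |S_\infty(c_l)-l|<1,\qquad f-y_\infty(c_l)\in C_{l+2}.
\end{equation}
Start with $c_0=0$ and $I_0=[-1,1]$.

Given $c_l$ and $I_l$, we have $S_\infty(c_l)+1<l+2$. Lemma~\ref{lem:insert} therefore gives
\[
 (c_l,\,S_\infty(c_l)+1,\,f)\in\mathcal R .
\]
Since $C_{l+3}$ is a neighborhood of $0$, there is a quiet $c_{l+1}$ in the interior of $I_l$ that satisfies \eqref{eq:inv} with $l+1$ in place of $l$, and also $\|y_\infty(c_{l+1})-f\|_l<2^{-l}$. For this constant and some time $T_l\ge l$ we then have
\begin{equation}\label{eq:finite}
 S(T_l)>l,\qquad \|y(T_l)-f\|_l<2^{-l}.
\end{equation}
These are open conditions on the constant. Choose $I_{l+1}\subseteq I_l$ around $c_{l+1}$ so small that they hold throughout $I_{l+1}$.

Now take $c\in\bigcap_lI_l$. For this constant, \eqref{eq:finite} holds for every $l$. The first inequality shows that $S(t)\to\infty$, so $y$ converges stably by Lemma~\ref{lem:stable}. The second shows that the limit is $f$.
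\end{proof}

\subsection{Rubel's problem}\label{ss:eac}

An EAC builds analytic functions and their domains in finitely many steps; see~\cite{eac}, or the account in~\cite{piekarz}. We need only the following of its operations.
\begin{enumerate}
\item\label{e:alg} It starts from polynomials with arbitrary real coefficients, and forms sums, products, compositions and derivatives. It also solves equations that determine an analytic function implicitly, and in particular it divides by nonvanishing functions.
\item\label{e:bvp} It produces the unique analytic solution of a system of differential equations with initial or boundary conditions, when the data have already been generated.
\item\label{e:set} From generated functions $g$ it produces the sets $\{g>0\}$ and $\{g\ge0\}$. It forms their intersections and projections, and restricts functions to them.
\item\label{e:lim} It takes \emph{restricted limits}. Let $g$ be generated on $\Omega$, and let $\Lambda$ be a generated part of the boundary of $\Omega$. An analytic function $f$ on $\Lambda$ is generated if, at each point of $\Lambda$, the function $g$ tends to $f$ and its partial derivatives in the variables of $\Lambda$ tend to those of $f$.
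\end{enumerate}
The functions $\exp$ and $\sin$ and the output of an integrator are unique solutions of initial value problems. So (\ref{e:alg}) and (\ref{e:bvp}) generate every signal of a circuit.

\begin{proof}[Proof of Theorem~\ref{th:eac}]
First let $f$ be analytic on all of $\R^d$. Let $y$ be the output given by Theorem~\ref{th:circuit}, and put $g(\eta,x)=y(1/\eta,x)$ for $\eta>0$. Then $f$ is the restricted limit of $g$ on $\{0\}\times\R^d$.

Next we generate an arbitrary open set $U\subseteq\R^d$. Let $D(x)$ be the minimum of $1$ and the distance from $x$ to the complement of $U$. By Whitney's Theorem~\ref{th:whitney}, there is an analytic function $h$ on $\R^{1+d}$ with
\[
 D(x)-\frac3{1+r^2}<h(r,x)<D(x)-\frac1{1+r^2}.
\]
It is generated by the first case, applied in dimension $d+1$. The set $U$ is the projection of $\{h>0\}$.

Finally let $f$ be analytic on $U$. Take a locally finite smooth partition of unity $(\chi_i)_{i\in\N}$ on $U$ with compact supports. Choose $\varepsilon_i>0$ with $\varepsilon_i(\|\chi_i\|_i+\|\chi_if\|_i)\le2^{-i}$, and put
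\[
 G=\sum_i\varepsilon_i\chi_i,\qquad F=G\sum_i\varepsilon_i\chi_if .
\]
Both belong to $\Sm(\R^d)$, and on $U$ we have $G>0$ and $f=F/G^2$. Let $y_F$ and $y_G$ be outputs of the circuit converging stably to $F$ and $G$. Then
\begin{equation}\label{eq:quot}
 Y(t,x)=\frac{y_F(t,x)}{y_G(t,x)^2+e^{-t}}
\end{equation}
is a generated analytic function. As $t\to\infty$ it tends to $f$ with all $x$-derivatives, uniformly on compact subsets of $U$. So $f$ is the restricted limit of $g(\eta,x)=Y(1/\eta,x)$ on $\{0\}\times U$. The functions $F$ and $G$, which need not be analytic, are never themselves produced. Only the constants in this construction depend on $f$ and $U$.
\end{proof}

On a compact subset of $U$ the function $G$ is bounded away from zero, so \eqref{eq:quot} inherits the stability of $y_F$ and $y_G$ there. Our stability statements concern the values and derivatives of the function; we make no such statement about the set operations (\ref{e:set}).

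Theorem~\ref{th:eac} does not depend on the fine points of (\ref{e:lim}). It remains true if the derivatives transverse to $\Lambda$ are also required to converge, as we show in Appendix~\ref{a:normal}. One can even dispense with (\ref{e:lim}) altogether, when boundary conditions in (\ref{e:bvp}) are understood as limiting values, as in the Dirichlet problem. For $g-f$ is the unique solution $z$ of $\partial_\eta z=\partial_\eta g$ with boundary value $0$ at $\eta=0$, and $f(x)=g(1,x)-z(1,x)$.

\section{Other models and related results}\label{s:other}

We now place the circuit beside two older models, and then show that its stability cannot be made uniform.

\subsection{Polynomial differential equations}

Bournez and Pouly~\cite{bp} found one polynomial system whose solutions approximate every continuous function of time, within any prescribed positive continuous error bound. If the argument is supplied as a parameter, as in~\cite{bcgh}, approximation can be replaced by equality in the limit.

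\begin{corollary}
For each $d$ there are $N$ and a polynomial map $P\colon\R^N\times\R^d\to\R^N$ with integer coefficients having the following property. For every $f\in\Sm$ there is $Z_0\in\R^N$ such that the solution of
\[
 \partial_tZ=P(Z,x),\qquad Z(0,x)=Z_0
\]
exists for all $t$ and $x$, and its first component tends to $f$ in $\Sm$ as $t\to\infty$.
\end{corollary}

\begin{proof}
Take as components of $Z$ the output of every gate of our circuit (including the constants), the time $t$, and the cosine of the argument of every sine gate. By induction along the circuit, the $t$-derivative of each component is a polynomial in $Z$ and $x$ with integer coefficients. The variables $x_j$ enter only through the products $u_jx_j$ and $v_jx_j$. These vanish at $t=0$, because $\rho(0)=0$. So $Z(0,x)$ does not depend on $x$.
\end{proof}

\subsection{Limits of differentially algebraic functions}

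The second integrator in \eqref{eq:acc} acts on a signal that depends on the parameter $x$. Kawamura~\cite{kawamura} showed that such an integration can lead out of the class of \emph{differentially algebraic} functions, those that satisfy an algebraic differential equation in each variable. His argument also shows that any universal family has to leave this class.

Indeed, suppose that an analytic function $y$ on $(0,\infty)\times\R$ is differentially algebraic. By~\cite[Theorem~3]{kawamura}, one nontrivial polynomial equation $Q(y,\partial_xy,\dots,\partial_x^ry)=0$ then holds on the whole domain. If $y(t)\to f$ in $\Sm(\R)$, the same equation holds for $f$. By H\"older's theorem~\cite{hoelder}, this is impossible for the entire function $f=1/\varGamma$. In particular, no circuit without integrators has the property in Theorem~\ref{th:circuit}.

\subsection{Prescribed tolerances}

The number $\delta$ in Definition~\ref{def:stable} depends on $f$, and may decrease very rapidly with $k$. This cannot be avoided in any model with countably many machines, each of which has finitely many real settings and produces at most one function in $\Sm$ at each setting.

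In such a model, say that $f$ is produced with \emph{tolerance} $\delta\colon\N\to(0,\infty)$ if some machine produces it at a setting $p$ with the following property. For every $k$, any function $\tilde f$ produced by that machine at a setting within $\delta(k)$ of $p$ satisfies $\|\tilde f-f\|_k\le1$.

\begin{theorem}
Given countably many tolerances, there is an entire function that is produced with none of them.
\end{theorem}

\begin{proof}
Fix a machine, a tolerance $\delta$ and an integer $N$. Consider the settings of norm at most $N$ at which this machine produces a function with tolerance $\delta$. For each $k$, they are covered by finitely many balls of radius $\delta(k)$ centered at such settings. So the functions produced at them form a set that is bounded in every seminorm.

There are countably many such sets $B_1,B_2,\dots$. Choose a real entire function $f$ with $f(i,0,\dots,0)>\sup_{g\in B_i}\|g\|_i$ for every nonempty $B_i$. It belongs to none of them.
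\end{proof}

In particular, some entire function is produced with no computable tolerance. So well-posedness alone excludes no analytic function, whereas effective well-posedness does.

\subsection{Open problems}

Our construction uses two real constants that may be very complicated. A natural way to obtain a smaller class is to forbid them.

\begin{openproblem}
Characterize the smooth functions that are stable limits of circuits whose constants are all rational.
\end{openproblem}

It would also be interesting to know which functions Rubel's machine generates when it may take no limits and may solve boundary value problems only on bounded domains, with data analytic up to the boundary.

\appendix

\section{Classical theorems}

Lemma~\ref{lem:nbhd} relies on the following part of the \emph{Paley--Wiener--Schwartz Theorem}~\cite[Theorem~7.3.1]{hoermander}.

\begin{theorem}\label{th:pws}
Let $L$ be a distribution of compact support on $\R^d$. Suppose that for some $K,N,l\ge0$ and all $u,v\in\R^d$,
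\[
 \bigl|L(e^{(u+\mathrm iv)\cdot x})\bigr|\le K(1+|u|+|v|)^Ne^{l(|u_1|+\dots+|u_d|)} .
\]
Then the support of $L$ lies in $[-l,l]^d$.
\end{theorem}

Section~\ref{ss:eac} relies on \emph{Whitney's Approximation Theorem}~\cite{whitney}.

\begin{theorem}\label{th:whitney}
If $h_0$ and $\varepsilon>0$ are continuous functions on $\R^n$, then there is a real-analytic function $h$ on $\R^n$ with $|h-h_0|<\varepsilon$ everywhere.
\end{theorem}

\section{Transverse derivatives}\label{a:normal}

In the proof of Theorem~\ref{th:eac}, we did not control the $\eta$-derivatives of $g$. Here we modify the construction so that, in every limit taken, all derivatives involving the transverse variable tend to zero. We do not claim stability for the modified machine.

Let $y$ be the output constructed in Section~\ref{ss:setting} for a function $f\in\Sm$, and let $S$ be the accompanying signal. The function $\sigma(t)=S(t)-e^{-t}$ has positive derivative and maps $(0,\infty)$ onto $(-1,\infty)$. Hence
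\[
 z(r,x)=y(\sigma^{-1}(r),x),\qquad r>-1,
\]
is a generated analytic function. Since $S\ge\sigma$, Lemma~\ref{lem:tail} gives $\|z(r)-f\|_k=O(e^{-r/2})$ for each $k$.

Let $\varphi(\lambda)$ be the constant multiple of $\exp\bigl(-1/(\lambda(1-\lambda))\bigr)$ that has integral $1$ over $(0,1)$. All its derivatives tend to zero at both ends. For $r>0$ put
\[
 Z(r,x)=\int_0^1\varphi(\lambda)z(r+\lambda,x)\dd\lambda
 =\lim_{\epsilon\to0+}\int_\epsilon^{1-\epsilon}\varphi(\lambda)z(r+\lambda,x)\dd\lambda .
\]
This function is analytic, because $z$ extends holomorphically to a neighborhood of each compact subset of its domain. The integral on the right is generated by solving an initial value problem in $\lambda$. It converges with all derivatives in $r$ and $x$, and its derivatives involving $\epsilon$ tend to zero. So $Z$ is generated by a limit of the required kind.

Integration by parts gives, for every $j\in\N$,
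\[
 \partial_r^j\bigl(Z(r)-f\bigr)=(-1)^j\int_0^1\varphi^{(j)}(\lambda)\bigl(z(r+\lambda)-f\bigr)\dd\lambda=O(e^{-r/2})
\]
in every seminorm. Now use $Z$ in place of $y$ throughout the proof of Theorem~\ref{th:eac}. The difference between the quotient \eqref{eq:quot} and its limit then obeys the same estimates on compact subsets of $U$. The substitution $r=1/\eta$ multiplies these estimates only by powers of $1/\eta$. Hence all derivatives of $g$ involving $\eta$ tend to zero at $\eta=0$.

\end{document}
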